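\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\G}{\Gamma}
\newcommand{\Gs}{G_{\mathrm{sp}}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Eb}{\overline{E}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\chr}{char}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\begin{document}

\title{Totaro's Question for $E_6$ and $E_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

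\begin{abstract}
Totaro asked whether a torsor under a connected linear algebraic group must have a closed \'etale point of degree dividing $d$ once it carries a zero-cycle of degree $d>0$. Garibaldi and Hoffmann proved this for $G_2$, for reduced $F_4$, and for two kinds of simply connected groups of type $E_6$. We show that the statement for all groups of type $E_6$ is false. It fails for simply connected and for adjoint groups, of inner and of outer type, in every characteristic other than $3$. It also fails for type $E_7$ in every characteristic other than $2$. The proof rests on a rigidity property of the ramification of splitting fields of prime degree.
\end{abstract}

\maketitle

Let $G$ be a smooth connected linear algebraic group over a field $k$, and let $X$ be a $G$-torsor. The following is the torsor case of a question of Totaro \cite[Question 0.2]{Tot}:
\begin{equation} \label{ques}
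\parbox{4in}{\emph{Does a zero-cycle of degree $d>0$ on $X$ force the existence of a closed \'etale point whose degree divides $d$?}}
\end{equation}
Totaro showed that it does for the split simply connected groups of type $G_2$, $F_4$, and $E_6$. Garibaldi and Hoffmann \cite{GH} added all groups of type $G_2$, the reduced groups of type $F_4$, and the simply connected groups of type $^1\!E^{28}_{6,2}$. One would like to remove the restriction on the form of $E_6$ from their theorem. We prove that the resulting statement is false.

\begin{thm} \label{MT}
Let $C$ be an algebraically closed field. In each of the cases below there are a finitely generated extension $k$ of $C$, an absolutely almost simple $k$-group $G$, and a $G$-torsor that has a zero-cycle of degree $d$ but no closed point of degree less than $2d$.
\begin{itemize}
\item $\chr C\ne3$, $G$ is adjoint of type $^1\!E_6$, and $d=3$.
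\item $\chr C\ne3$, $G$ is simply connected of type $^1\!E_6$, and $d=9$.
\item Either of these two cases, with $^2\!E_6$ in place of $^1\!E_6$.
\item $\chr C\ne2$, $G$ is adjoint of type $E_7$, and $d=2$.
\item $\chr C\ne2$, $G$ is simply connected of type $E_7$, and $d=4$.
\end{itemize}
For types $^1\!E_6$ and $E_7$ one can take $k=C(t_1,\dots,t_4)$ in the adjoint case and $k=C(t_1,\dots,t_5)$ in the simply connected case.
\end{thm}

Since \cite{GH}, positive answers to \eqref{ques} have been found for simply connected groups of rank at most $2$ \cite{BP} and for adjoint groups of type $A_1$ and $A_{2m}$ \cite{Go2}, both in characteristic $\ne2$, and for tori of rank at most $2$ \cite{Go1}. Ofek, Reichstein, and Scavia \cite{ORS} obtained a positive answer over iterated Laurent series fields over $C$, for groups defined over $C$ and under a mild condition on the characteristic. The work closest to ours is that of Gordon-Sarney and Suresh \cite{GS}, who gave counterexamples by means of Weil restriction. Their groups are not absolutely simple, and they asked whether the answer is ``yes'' for groups that are. Theorem \ref{MT} answers this in the negative.

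The heart of the paper is Proposition \ref{rigid}, which involves no algebraic groups. It concerns extensions of prime degree $p$ of a field $k_1(x_1,x_2,x_3)$ over which a certain class of degree $3$ becomes a multiple of a certain Brauer class. At each monomial valuation such an extension is ramified, and the direction of ramification is a point of a conic over $\F_p$. We show that this point is the same for all the valuations. We then descend along a symmetry of order prime to $p$ that fixes no $\F_p$-point of the conic. In \S\S\ref{triples}--\ref{adj} the two classes are realized as a Rost invariant and a Tits class. For this we use the commuting triples of Borel--Friedman--Morgan \cite{BFM} and Kac--Smilga \cite{KS}, and torsors of the kind called loop torsors by Gille and Pianzola \cite{GP}.

The cases that we do not decide, among them non-reduced $F_4$, are listed in the last section.

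\subsection*{Notation}
We put $(p,n)=(3,3)$ for type $E_6$ and $(p,n)=(2,4)$ for type $E_7$. All fields contain $C$, and $\chr C\ne p$. We fix a compatible system of roots of unity in $C$ and omit Tate twists. We write $H^i(K)$ for $H^i(K,\Z/p)$ and $(c)\in H^1(K)$ for the Kummer class of $c\in K^\times$. For $i\le3$, the group $H^i(K,\Z/p^j)$ is identified with the $p^j$-torsion of $H^i(K,\Q_p/\Z_p)$; for $i=3$ this is the Merkurjev--Suslin theorem.

\section{Cohomological preliminaries} \label{prelim}

Let $\La=\Z^3$, with basis $e_1,e_2,e_3$, and let $V=\La/p\La$. Define $\sigma\in\SL(\La)$ and a $\sigma$-invariant bilinear form $\beta$ on $V$ by
\[
\begin{array}{lll}
p=3:&\sigma=\operatorname{diag}(-1,-1,1),&\beta(u,v)=u_1v_1+u_2v_2+u_3v_3;\\[2pt]
p=2:&\sigma\colon e_1\mapsto e_2\mapsto e_3\mapsto e_1,&\beta(u,v)=u_1v_2+u_2v_3+u_3v_1.
\end{array}
\]
The group $\Sigma=\langle\sigma\rangle$ has order $6/p$, which is prime to $p$. Put $q(u)=\beta(u,u)$. The nonzero solutions of $q=0$ are $(\pm1,\pm1,\pm1)$ for $p=3$ and $e_1,e_2,e_3$ for $p=2$. Hence:
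\begin{equation} \label{conic}
\parbox{4in}{\emph{The form $q$ vanishes on some line of $V$, but on no plane and on no $\sigma$-stable line.}}
\end{equation}
Let $\psi\colon V\to\ext^2V$ be the $\Sigma$-equivariant linear map determined by
\[
u\wedge\psi(v)=\beta(u,v)\,e_1\wedge e_2\wedge e_3 .
\]

\begin{lem} \label{linear}
For $\theta,y\in V$ with $\theta\ne0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\psi(u)-u\wedge y\in\theta\wedge V$ for all $u\in V$;
\item[(b)] $\beta(\theta,u)=\det(\theta,u,y)$ for all $u\in V$.
\end{enumerate}
Given $\theta$, such a $y$ exists if and only if $q(\theta)=0$.
\end{lem}

\begin{proof}
The space $\theta\wedge V$ is the kernel of multiplication by $\theta$ on $\ext^2V$. The linear forms $\det(\theta,-,y)$ are exactly those that vanish at $\theta$.
\end{proof}

Let $k_0=C(t)$, and let $\G$ be its absolute Galois group. Choose a continuous surjection
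\begin{equation} \label{surj}
\G\to V\rtimes\Sigma .
\end{equation}
One exists because split embedding problems with abelian kernel over a Hilbertian field have proper solutions \cite[\S16.4]{FJ}. Let $\G_1$ be the preimage of $V$ and $k_1$ its fixed field. Thus $\Gal(k_1/k_0)=\Sigma$, and we have a surjection $\chi=(\chi_1,\chi_2,\chi_3)\colon\G_1\to V$.

Write $x^\la$, for $\la\in\La$, for the monomials in three indeterminates. Extend the action of $\Sigma$ on $k_1$ by $\sigma(x^\la)=x^{\sigma\la}$, and put
\[
F=k_1(x_1,x_2,x_3),\qquad k=F^\Sigma .
\]
Then $k$ is the function field of the $k_0$-torus $T_0$ with character module $\La$. This torus is a product of one-dimensional tori if $p=3$ and is $R_{k_1/k_0}\mathbb G_m$ if $p=2$. So it is rational, and $k\cong C(t_1,\dots,t_4)$.

For $\alpha=\alpha_1\,e_2\wedge e_3+\alpha_2\,e_3\wedge e_1+\alpha_3\,e_1\wedge e_2$ in $\Hom(\G_1,\ext^2V)$, set
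\[
[\alpha]=\alpha_1\cup(x_2)\cup(x_3)+\alpha_2\cup(x_3)\cup(x_1)+\alpha_3\cup(x_1)\cup(x_2).
\]
The two classes that concern us are
\[
D=\sum_{i=1}^3\chi_i\cup(x_i)\in H^2(F)\qquad\text{and}\qquad R=[\psi\chi]\in H^3(F).
\]
Since $(x_i)\cup(x_i)=0$, we have $D\cup(x^y)=[\chi\wedge y]$. The $\chi_i$ are linearly independent, so $D$ has index $p^3$. This follows from three applications of the Nakayama--Witt formula for the index over a Laurent series field.

We need a residue map. Let $E/F$ be finite, and let $\nu$ be a valuation on $E$ that is trivial on $k_1$, with value group $\Delta\cong\Z^3$ and residue field $\Eb$. The decomposition group, divided by the prime-to-$p$ part of inertia, is isomorphic to $\Gal(\Eb^{\mathrm{sep}}/\Eb)\times\Hom(\Delta,\Z_p)$. Projection onto a K\"unneth component therefore gives a homomorphism
\[
\partial_\nu\colon H^3(E)\to H^1(\Eb)\otimes\ext^2(\Delta/p\Delta)
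\]
that sends $a\cup(f)\cup(g)$ to $a_{\Eb}\otimes(\nu(f)\wedge\nu(g))$ for $a\in H^1(k_1)$ and $f,g\in E^\times$.

\begin{prop} \label{rigid}
Let $K/k$ be a finite extension, and let $E=KF$. If $R_E=D_E\cup(c)$ for some $c\in E^\times$, then $[K:k]$ is divisible by $p$ and different from $p$.
\end{prop}

\begin{proof}
If $[K:k]$ is prime to $p$, then so is $[E:F]$, and corestriction gives a relation of the same form over $F$. It is thus enough to derive a contradiction when $[K:k]$ is $1$ or $p$. In that case $E=K\otimes_kF$, so $\Sigma$ acts on $E$. Write $N$ for the norm from $E$ to $F$.

\smallskip
\emph{Step 1: an order on $\La$ determines a line on which $q$ vanishes.}
Let $\prec$ be a total order on the group $\La$. Sending a Laurent polynomial to its least exponent defines a valuation $\nu$ on $F$ with value group $\La$ and residue field $k_1$. Extend it to $E$, with value group $\Delta$ and residue field $\Eb$. Then $(\Delta:\La)\,[\Eb:k_1]\le p$. Let $\iota\colon V\to\Delta/p\Delta$ be the natural map, and let $U\subset V$ be the image under $\chi$ of the absolute Galois group of $\Eb$. Applying $\partial_\nu$ to the hypothesis gives
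\begin{equation} \label{res}
(\ext^2\iota)(\psi(u))=\iota(u)\wedge\nu(c)\qquad\text{for all }u\in U.
\end{equation}
The index of $U$ in $V$ is at most $p$. If $\iota$ were bijective, multiplying \eqref{res} by $\iota(u)$ would show that $q$ vanishes on $U$, contrary to \eqref{conic}.

So $(\Delta:\La)=p$. It follows that $U=V$, that the extension of $\nu$ is unique, and that $\nu(Nz)=p\,\nu(z)$ for $z\in E^\times$. The kernel of $\iota$ is the line
\[
\Theta(\prec)=p\Delta/p\La=\nu(NE^\times)/p\La ,
\]
and its image is the plane $\La/p\Delta$. The left side of \eqref{res} lies in the exterior square of this plane. Taking $u\notin\Theta(\prec)$, we conclude that $\nu(c)\in\La$. Now \eqref{res} says that Lemma \ref{linear}(a) holds for a generator $\theta$ of $\Theta(\prec)$ and the image $y$ of $\nu(c)$ in $V$. In particular $q(\theta)=0$.

\smallskip
\emph{Step 2: adjacent orders give the same line.}
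Let $\Omega$ be the set of $w\in\Hom(\La,\mathbb R)$ whose kernel has rank at most $1$. An order \emph{refines} $w$ if $w(\la)>0$ implies $\la\succ0$. An injective $w$ is refined by exactly one order.

Suppose that $\ker w=\Z\rho\ne0$; the vector $\rho$ is primitive. Then $w$ is refined by two orders $\prec_+$ and $\prec_-$. Let $\nu_\pm$, $\theta_\pm$, $y_\pm$ be the corresponding objects from Step 1. We have
\[
\nu_+(f)-\nu_-(f)\in\Z\rho\qquad\text{for all }f\in F^\times .
\]
For $f=Nc$ this gives $p(\nu_+(c)-\nu_-(c))\in\Z\rho$, and hence $y_+-y_-\in\F_p\rho$. Letting $f$ run through all norms gives $\F_p\theta_++\F_p\rho=\F_p\theta_-+\F_p\rho$.

If $\theta_+$ and $\theta_-$ were independent, the plane they span would therefore contain $\rho$. By Lemma \ref{linear}(b),
\[
\beta(\theta_+,\theta_-)+\beta(\theta_-,\theta_+)=\det(\theta_+,\theta_-,y_+-y_-)=0 .
\]
As $q(\theta_\pm)=0$, the form $q$ would vanish on this plane, contrary to \eqref{conic}. So for every $w\in\Omega$, the orders refining $w$ give a single line $\Theta(w)$.

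\smallskip
\emph{Step 3: the line $\Theta(w)$ does not depend on $w$.}
Fix $w\in\Omega$, and let $\prec_\pm$ be the orders refining it; they coincide if $w$ is injective. Choose $z_\pm\in E^\times$ with $\nu_\pm(Nz_\pm)\notin p\La$. Write the two norms as quotients of Laurent polynomials, and let $\Phi$ be the finite set of differences of the exponents that occur.

If $w'\in\Omega$ is close enough to $w$, it has the same sign as $w$ on each element of $\Phi\setminus\ker w$. An order refining $w'$ then agrees on $\Phi$ with one of $\prec_\pm$, say with $\prec_+$. Its valuation takes the value $\nu_+(Nz_+)$ at $Nz_+$, and this vector spans both $\Theta(w')$ and $\Theta(w)$. Thus $\Theta$ is locally constant on $\Omega$. But $\Omega$ is the complement in $\mathbb R^3$ of countably many lines through the origin, so it is connected.

\smallskip
Finally, $NE^\times$ is stable under $\sigma$, so $\Theta(w\circ\sigma^{-1})=\sigma\Theta(w)$. By Step 3, the line $\Theta(w)$ is $\sigma$-stable. This contradicts \eqref{conic}.
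\end{proof}

\begin{cor} \label{rigid2}
Let $s$ be an indeterminate, and let $K/k(s)$ be a finite extension such that $R+D\cup(s)$ vanishes over $KF$. Then $[K:k(s)]\ge2p^2$.
\end{cor}

\begin{proof}
Choose a place of $K$ above $s=0$, with ramification index $e$ and residue field $K'$, and put $f=[K':k]$. It suffices to show that $ef\ge2p^2$. An extension of the place to $KF$ is unramified over $K$ and has residue field $E=K'F$. Write $s=c\pi^e$, with $c$ a unit and $\pi$ a uniformizer. The group $H^3$ of the completion is the direct sum of $H^3(E)$ and $H^2(E)\cup(\pi)$, so
\[
R_E+D_E\cup(\bar c)=0\qquad\text{and}\qquad eD_E=0 .
\]
If $p$ divides $e$, we are done, because $f\ge2p$ by Proposition \ref{rigid}. Otherwise $E$ splits $D$, and $f\ge[E:F]\ge p^3\ge2p^2$.
\end{proof}

\section{Commuting triples in $E_6$ and $E_7$} \label{triples}

Let $\Gs$ be the simply connected group of type $E_6$ or $E_7$ over $C$, and let $Z\cong\Z/p$ be its center. For compact groups, the material of this section goes back to \cite{BFM} and \cite{KS}. We give proofs because $C$ may have positive characteristic.

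Centralizers of semisimple elements of $\Gs$ are connected \cite[\S8]{St}. A semisimple conjugacy class of finite order is determined by a point of the fundamental alcove, and the centralizer is semisimple exactly when this point is a vertex. In that case the diagram of the centralizer is obtained by deleting the corresponding node of the extended Dynkin diagram. Its fundamental group is cyclic, of order equal to the label of the node.

The branch node has label $n$. It gives the subgroup $H=\widetilde H/\langle\kappa\rangle$, where
\[
\begin{array}{lll}
E_6:&\widetilde H=\SL_3\times\SL_3\times\SL_3,&\kappa=(\zeta,\zeta,\zeta);\\[2pt]
E_7:&\widetilde H=\SL_4\times\SL_4\times\SL_2,&\kappa=(\zeta,\zeta,-1),
\end{array}
\]
and $\zeta$ is a primitive $n$-th root of unity.

Consider a pair in $\SL_m$ whose commutator is a given primitive $m$-th root of unity. Each member permutes the eigenlines of the other cyclically, and both have $m$-th power $(-1)^{m-1}$. Such a pair exists and is unique up to conjugacy. So we can choose $\tilde a_1,\tilde a_2\in\widetilde H$ with commutator $\kappa$. Put $\tilde a_3=(\zeta,1,1)$. The images $a_1,a_2,a_3$ in $H$ commute; let $A$ be the group they generate.

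\begin{lem} \label{triple}
\begin{enumerate}
\item[(i)] $A$ is a free $\Z/n$-module with basis $a_1,a_2,a_3$, and its centralizer in $\Gs$ is $M=A\times Z$.
\item[(ii)] Let $\Hom(A,Z)\rtimes\SL(A)$ act on $M$ in the natural way. Each element of this group is induced by conjugation in $\Gs$.
\item[(iii)] Let $b_1,b_2,b_3$ be a basis of $A$ of determinant $1$. There is a torus in $\Gs$ that centralizes $b_1^p$, $b_2$, $b_3$ and contains $b_2^{n/p}$ and $b_3^{n/p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $i=1,2$, the power $\tilde a_i^{\,n}$ is $1$ in type $E_6$ and $\kappa^2$ in type $E_7$, so $a_i^n=1$. The images of $a_1,a_2$ in $\PGL_n$ generate $(\Z/n)^2$. The simple root at the branch node takes the value $\zeta^{\pm1}$ on $a_3$. Hence the center of $H$ is $\langle a_3\rangle\times Z$, and the centralizer of $a_3$ is $H$.

Suppose that an element of $\widetilde H$ commutes with $\tilde a_1$ and $\tilde a_2$ modulo $\kappa$. After multiplication by a word in $\tilde a_1,\tilde a_2$, it commutes with both, and is then central by Schur's lemma. This proves (i).

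(ii) We first show that the triples $(b_1,b_2,b_3)$ in $M$ that generate $M/Z$ lie in at most two conjugacy classes under $\Gs$. Let $L$ be the centralizer of $b_3$. The centralizer of $b_1,b_2$ in $L$ is the finite group $M$. So $L$ is semisimple, and $b_1,b_2$ also have finite centralizer in the adjoint group of $L$.

In that adjoint group, the connected centralizer of $b_2$ is reductive, and $b_1$ acts on it with finitely many fixed points. It is therefore solvable \cite[\S10]{St}, hence a maximal torus. Thus $b_2$ is represented by an interior point of an alcove, and $b_1$ induces a symmetry of this alcove with no other fixed point. For each simple factor of $L$, the symmetry must permute the nodes of the extended diagram transitively. So the factor has type $A_{m-1}$ for some $m$, and $b_1$ permutes the $m$ eigenlines of $b_2$ cyclically.

Lift $b_1,b_2$ to the simply connected cover of $L$. By what we have just seen, the commutator of the lifts projects to a generator of the center of each factor $\SL_m$. This commutator maps to $1$ in $L$, so each $m$ divides the label of the node attached to $b_3$. Apart from the branch node, the nodes giving only factors of type $A$ yield $A_1A_5$ (label $2$) in $E_6$, and $A_7$ (label $2$) or $A_2A_5$ (label $3$) in $E_7$. None of these qualifies. So $b_3$ lies in the class of the branch node, and we may assume that $L=H$. The commutator is then $\kappa$ or $\kappa^{-1}$, and it determines $(b_1,b_2)$ up to conjugacy in $H$.

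It follows that the elements of $\Hom(A,Z)\rtimes\SL(A)$ induced by conjugation form a subgroup of index at most $2$. The whole group is perfect, since $\SL_3(\Z/n)$ is perfect and $\Hom(A,Z)$ is a nontrivial irreducible module. So the index is $1$.

(iii) By (ii) we may assume that $b_i=a_i$. In type $E_6$, take a maximal torus of $H$ containing $a_2$.

In type $E_7$, the component of $\tilde a_2^2$ in either factor $\SL_4$ has two eigenspaces of dimension $2$, with eigenvalues $\zeta$ and $\zeta^{-1}$. Both are stable under $\tilde a_1^2$ and $\tilde a_2$. In each $\SL_4$ take the one-dimensional torus acting on these eigenspaces by mutually inverse scalars. In $\SL_2$, where $\tilde a_1^2$ is central, take the maximal torus through $\tilde a_2$. The image of the product of the three tori has the required properties.
\end{proof}

\section{The Rost invariant of a twisted triple} \label{rost}

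For a simply connected group $G$ of inner type $E_6$ or $E_7$ over a field $K$, we write $r_G\colon H^1(K,G)\to H^3(K,\Q_p/\Z_p)$ for the $p$-primary part of the Rost invariant. We use three of its properties. The signs appear because the only units of $\Z/n$ are $\pm1$.
\begin{enumerate}
\item[(R1)] If $G'$ is the twist of $G$ by a cocycle $z$ with values in $G$, then $r_{G'}(z')=r_G(z'z)-r_G(z)$ \cite[Lemme 7]{Gi}.
\item[(R2)] Let $B$ be a central simple algebra of degree and exponent $n$. Suppose that $\SL_1(B)$ is a subgroup of $G$ that is generated by root subgroups over a separable closure. Then $r_G$ sends a class $\eta\in H^1(K,\Z/n)$ from the center of $\SL_1(B)$ to $\pm[B]\cup\eta$ \cite[Part II, 7.9, 9.11, 11.5]{GMS}.
\item[(R3)] The restriction of $r_G$ to $H^1(K,Z)$ is, up to sign, the cup product with the Tits class of $G$ \cite{GQ}, \cite[Th.~1.2]{GM}.
\end{enumerate}
We also use two facts about cohomological invariants defined on the field extensions of $K$.
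\begin{enumerate}
\item[(I1)] An invariant of $\eta=(\eta_1,\eta_2,\eta_3)\in H^1(-,\Z/n)^3$ with values in $H^3(-,\Q_p/\Z_p)$ can be written uniquely as $\sum_{I\subset\{1,2,3\}}c_I\cup\eta_I$. Here $\eta_I$ is the product of the $\eta_i$ with $i\in I$, the class $c_\emptyset$ lies in $H^3(K,\Q_p/\Z_p)$, and $c_I\in H^{3-|I|}(K,\Z/n)$ for $I\ne\emptyset$.
\item[(I2)] A normalized invariant of a finite \'etale group scheme with values in $H^1(-,\Z/n)$ is induced by a unique homomorphism to $\Z/n$ \cite[31.15]{KMRT}.
\end{enumerate}
Fact (I1) follows, one variable at a time, from the description of the invariants of $\boldsymbol\mu_n$; see \cite[\S2]{Ga}.

Identify $A$ with $\Hom(\La,\Z/n)$, so that the $a_i$ are dual to the $e_i$. Then $\Hom(A,Z)=V$. We identify $\ext^2V$ with the $p$-torsion subgroup of $A$ by sending $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$ to $a_1^{n/p}$, $a_2^{n/p}$, $a_3^{n/p}$. These identifications are equivariant for $\SL(\La)$.

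By Lemma \ref{triple}, the elements of $\Gs(C)$ that normalize $M$ and act on it through $V\rtimes\Sigma$ form a finite group $P$, with an exact sequence
\[
1\to M\to P\to V\rtimes\Sigma\to1 .
\]
By Tsen's theorem $\G$ has cohomological dimension at most $1$. So \eqref{surj} lifts to a continuous homomorphism $\phi\colon\G\to P$ \cite[I.5.9]{Se}.

Let $G_0$ and $M_0$ be the $k_0$-groups obtained by twisting $\Gs$ and $M$ by $\phi$, and put $A_0=M_0/Z\subset G_0/Z$. The group $\G$ acts on $A_0$ through $\Sigma$. Hence $A_0$ is the $n$-torsion subgroup of $T_0$, and it becomes the constant group $A$ over $k_1$. For a cocycle $\eta$ with values in $A_0$, over any extension of $k_0$, let $G_\eta$ be the twist of $G_0$ by $\eta$. It has inner type. Since $M$ is abelian, it still contains $M_0$.

\begin{lem} \label{formula}
There is a sign $\epsilon$ with the following property. Let $\mu\in H^1(k_1,M_0)$ have image $(\alpha_1,\alpha_2,\alpha_3)$ in $H^1(k_1,A)$. Then for every $K\supset k_1$ and $\eta\in H^1(K,A)$,
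\[
r_{G_\eta}(\mu_K)=\epsilon\,(\alpha_1\cup\eta_2\cup\eta_3+\alpha_2\cup\eta_3\cup\eta_1+\alpha_3\cup\eta_1\cup\eta_2).
\]
\end{lem}

\begin{proof}
We begin with the untwisted inclusion $A\subset\Gs$. By (I1) over $C$,
\begin{equation} \label{untw}
r_{\Gs}(\eta)=\epsilon\,\eta_1\cup\eta_2\cup\eta_3
\end{equation}
for some $\epsilon\in\Z/n$. Take $\eta$ generic and twist by $(\eta_1,\eta_2,0)$. The first factor of $H$ becomes $\SL_1(B)$ with $[B]=\pm\eta_1\cup\eta_2$, and $a_3$ generates its center. So $\epsilon=\pm1$ by (R1) and (R2). By (R1) and (R3), the value \eqref{untw} does not change when $\eta$ is multiplied by a cocycle with values in $Z$.

Now let $K\supset k_1$, and let $\mu\in H^1(K,M_0)$ be any class, with image $\alpha\in H^1(K,A)$. By (I1), over all extensions of $K$ we have
\[
r_{G_\eta}(\mu)=\sum_Ic_I(\mu)\cup\eta_I .
\]
The coefficients are unique, so each $c_I$ is a normalized invariant of $M_0$ over $k_1$.

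If $K$ contains a separable closure of $k_1$, then $\phi$ is trivial over $K$. In that case (R1) and \eqref{untw} give
\[
r_{G_\eta}(\mu)=\epsilon\,(\alpha_1+\eta_1)\cup(\alpha_2+\eta_2)\cup(\alpha_3+\eta_3)-\epsilon\,\eta_1\cup\eta_2\cup\eta_3 .
\]
The coefficient $c_{\{1,2,3\}}(\mu)\in\Z/n$ is unchanged by field extension, so it is zero for all $K$. For $|I|=2$, the invariant $c_I$ comes from a homomorphism $M_0\to\Z/n$, by (I2). This homomorphism is determined over the separable closure. So the terms with $|I|=2$ are those in the statement, for all $K$. Finally, for $K=k_1$ the coefficients with $|I|\le1$ vanish, because $k_1$ has cohomological dimension at most $1$.
\end{proof}

\section{Proof of Theorem \ref{MT}: adjoint groups of inner type} \label{adj}

Let $\xi$ be a cocycle over $k$, with values in $A_0$, that represents the generic fiber of the $n$-th power map $T_0\to T_0$. Over $F$, its components are the Kummer characters modulo $n$ of $x_1,x_2,x_3$. Put
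\[
G=G_\xi,\qquad\Gb=G/Z .
\]
Over $F$ we regard the $\xi_\gamma$ as elements of $A\subset\Gs$. The Galois action on $G$ is then
\[
\gamma*h=(\xi_\gamma\phi_\gamma)\,\gamma(h)\,(\xi_\gamma\phi_\gamma)^{-1}.
\]
The coboundary of the cochain $\xi\phi$ is $(\gamma,\delta)\mapsto\chi(\gamma)(\xi_\delta)\in Z$. So the Tits class of $G_F$ is $\pm D$.

The $V$-component of \eqref{surj} is a cocycle on $\G$ that extends $\chi$. Applying $\psi$, we get a cocycle over $k_0$ with values in the $p$-torsion subgroup of $A_0$. Its class lifts to $H^1(k_0,M_0)$, because $H^2(k_0,Z)=0$. Let $X$ be the $G$-torsor induced by such a lift, and let $\Xb=X/Z$ be the associated $\Gb$-torsor. By Lemma \ref{formula},
\begin{equation} \label{rX}
r_G(X)_F=\epsilon R .
\end{equation}

Suppose that $\Xb$ has a point over a finite extension $K$ of $k$. Then $X_{KF}$ comes from $H^1(KF,Z)$, and (R3) gives $R_{KF}=D_{KF}\cup(c)$ for some $c$. By Proposition \ref{rigid}, \emph{every closed point of $\Xb$ has degree at least $2p$.}

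On the other hand, $\Xb$ is induced from a torsor under an \'etale group of order $p^3$. So it has a zero-cycle of degree $p^3$. Since $\gcd(p^3,6)=p$, the next lemma shows that it has a zero-cycle of degree $p$, which finishes the adjoint case.

\begin{lem} \label{six}
The torsor $\Xb$ has a point over a separable extension of $k$ of degree $6$.
\end{lem}

\begin{proof}
Choose a primitive vector $\theta\in\La$ whose image in $V$ is a zero of $q$, and choose $y$ as in Lemma \ref{linear}. The field $E=F(\sqrt[p]{x^\theta})$ has degree $6$ over $k$. We show that $\Xb(E)$ is not empty. Over $F$, the torsor $\Xb$ is given by the cocycle $\psi\chi$. We first replace this cocycle by a more convenient one.

Let $P_1\subset P$ be the preimage of $V$, and let $g\in P_1$ lie over $y$. The commutators $m(\gamma)=g\phi_\gamma g^{-1}\phi_\gamma^{-1}$, for $\gamma\in\G_1$, form a cocycle with values in $M_0$. Over $F$ we compute
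\begin{equation} \label{cob}
g\,(\gamma*g)^{-1}=(g\xi_\gamma g^{-1})\,m(\gamma)\,\xi_\gamma^{-1}=y(\xi_\gamma)\,m(\gamma).
\end{equation}
Thus $m$ is cohomologous in $G$ to a central cocycle of class $-(x^y)$. By (R3),
\[
r_G(m)=\pm D\cup(x^y)=\pm[\chi\wedge y].
\]
Compare this with Lemma \ref{formula} and take residues with respect to the $x_i$. We find that the image of $m$ in $\Hom(\G_1,A)$ is $\pm\chi\wedge y$. Since $M/Z$ is central in $P_1/Z$, replacing $g$ by $g^{-1}$ changes the sign of this image. So we may choose $g$, over $y$ or $-y$, for which the image is $-\chi\wedge y$.

In $\Gb$, the element $g$ commutes with $A$, and the central factor in \eqref{cob} disappears. Hence $\Xb_F$ is also given by the cocycle
\[
\alpha=\psi\chi-\chi\wedge y\in\Hom(\G_1,A).
\]
By Lemma \ref{linear}(a), its values lie in $\theta\wedge V$.

Extend $\theta$ to a basis of $\La$ of determinant $1$, with $\theta$ first, and let $b_1,b_2,b_3$ be the dual basis of $A$. Then $\theta\wedge V$ is generated by $b_2^{n/p}$ and $b_3^{n/p}$. Over $E$, the cocycle $\xi$ takes its values in $A'=\langle b_1^p,b_2,b_3\rangle$. Let $L$ be the identity component of the centralizer of $A'$ in $\Gs/Z$. It is reductive, and it contains the values of $\alpha$ by Lemma \ref{triple}(iii).

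The group $\phi(\G_1)$ centralizes $A'$ in $\Gs/Z$, so it normalizes $L$. Let $L_0$ be the twist of $L$ by $\phi$, a connected reductive group over $k_1$. Since $A'$ centralizes $L$, twisting by $\xi$ over $E$ has no effect on $L_0$. So $(L_0)_E$ is a subgroup of $\Gb_E$, and the class of $\Xb_E$ is the image of $\alpha$ under
\[
H^1(k_1,L_0)\to H^1(E,L_0)\to H^1(E,\Gb).
\]
The first set is trivial, because $k_1$ is a $C_1$ field. This is Steinberg's theorem, extended to reductive groups over imperfect fields by Borel and Springer \cite[8.6]{BS}.
\end{proof}

\section{Proof of Theorem \ref{MT}: simply connected groups of inner type} \label{sc}

We keep $G$ and $X$, and we work over $k(s)\cong C(t_1,\dots,t_5)$. The group $H^1(k(s),Z)$ acts on $H^1(k(s),G)$. Let $X'$ be the translate of $X$ by $(s)$ or by $-(s)$. The twist of $G$ by $X$ has the same Tits class as $G$. So by (R1), (R3), and \eqref{rX}, we can choose the sign so that
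\[
r_G(X')_{F(s)}=\epsilon\,\bigl(R+D\cup(s)\bigr).
\]
By Corollary \ref{rigid2}, every closed point of $X'$ has degree at least $2p^2$.

The quotient $X'/Z$ is $\Xb_{k(s)}$, and the quotient map is finite \'etale of degree $p$. Pulling back a zero-cycle of degree $p$ gives a zero-cycle of degree $p^2$ on $X'$, as required.

\section{Proof of Theorem \ref{MT}: type $^2\!E_6$} \label{outer}

We deform the examples already constructed. Changing notation, let $(k,G,X,d)$ be either of the two examples of type $^1\!E_6$. The zero-cycles found above are supported on \'etale points. So $X$ has points over finite separable extensions $K_1,\dots,K_r$ of $k$ such that the gcd of the degrees divides $d$.

Torsors under the smooth group $Q=G\rtimes\Aut(G)$ correspond to pairs consisting of a form of $G$ and a torsor under that form. Embed $Q$ in some $\GL_N$, and put $S=\GL_N/Q$. The $Q$-torsor $\GL_N\to S$ gives a semisimple group scheme $\mathcal G$ over $S$ and a $\mathcal G$-torsor $\mathcal X$. By Hilbert's Theorem 90, the pair $(G,X)$ is the fiber at some point $s_0\in S(k)$. The $*$-action on the Dynkin diagram of $\mathcal G$ is given by the double cover $\GL_N/Q^\circ\to S$. This cover is connected, so $\mathcal G$ has outer type over $k(S)$.

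Let $Y$ be the fiber product over $S$ of the Weil restrictions of $\mathcal X_{K_i}$ along $S_{K_i}\to S$. The map $Y\to S$ is smooth, and its geometric fibers are products of copies of $G$. Hence $Y$ is a smooth integral variety, and $k(S)$ is algebraically closed in $k(Y)$. Therefore $\mathcal G_{k(Y)}$ has type $^2\!E_6$. By construction $\mathcal X_{k(Y)}$ has a point over each $K_i\otimes_kk(Y)$, so it has a zero-cycle of degree $d$. Also, $Y$ has a $k$-point $y_0$ above $s_0$, since $X$ has a point over each $K_i$.

It remains to bound the degrees of the closed points of $\mathcal X_{k(Y)}$. Consider a torsor under a reductive group scheme over a discrete valuation ring $\mathcal O$ that is essentially of finite type over $k$. Suppose that its generic fiber has a point over an extension of degree $m$. The normalization of $\mathcal O$ in this extension is finite, so $m=\sum e_jf_j$, where $e_j$ and $f_j$ are the ramification indices and residue degrees. A generically trivial torsor under a reductive group scheme over a discrete valuation ring is trivial \cite{Ni}, \cite{Guo}. So the special fiber has a point over each residue field of the normalization, and hence an effective zero-cycle of degree $m$.

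A regular system of parameters at $y_0$ gives a chain of such rings leading from $k(Y)$ to $k$. Therefore a closed point of degree $m$ on $\mathcal X_{k(Y)}$ yields an effective zero-cycle of degree $m$ on $X$, and so $m\ge2d$. All cases of Theorem \ref{MT} are now proved. \qed

\section{Final remarks}

The theorem of \cite{GH} rests on a descent statement: if two Pfister forms of the same fold become isometric over a quadratic extension of an odd-degree extension, then they become isometric over an extension of degree at most $2$. The torsor $\Xb$ of \S\ref{adj} fails in just this way. It has a point of degree $p$ over $F$ and none over $k$, although $[F:k]$ is prime to $p$. Our obstruction compares valuations that are moved by $\sigma$, so it has no counterpart over the iterated Laurent series fields of \cite{ORS}.

\smallskip

The field $C$ need not be algebraically closed for such examples to exist. When $C$ is the algebraic closure of a prime field, the torsors of \S\S\ref{adj} and \ref{sc} and their zero-cycles are defined over $C_0(t_1,\dots,t_4)$ and $C_0(t_1,\dots,t_5)$ for some number field or finite field $C_0$. They are counterexamples there too.

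\smallskip

Our groups of type $^1\!E_6$ have Tits algebras of index $27$, and so they are anisotropic by the classification in \cite{Ti}. We do not decide \eqref{ques} for the groups of type $E_6$ outside \cite{GH} that are isotropic or have trivial Tits algebras. Nor do we decide it for non-reduced $F_4$, for split $E_7$, or in characteristic $p$. Finally, every example above has $d>1$, so none of them bears on the case $d=1$, which is Serre's question.

\end{document}
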